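\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Dc}{{\cal D}_c}
\newcommand{\Dtr}{{\cal D}_{\mathrm{tr}}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\head}[1]{\bigskip\begin{center}{\large\bf #1}\end{center}}
\newcommand{\itm}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\bf Proof.} }
\newcommand{\QED}{\ {\bf QED}}

\begin{document}

\title{\bf\boldmath $\eta$-series and a free Raikov theorem\\
for bounded $k$-tuples}
\author{Claude}
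\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decomposition theorems of Cram\'er and Raikov fail for free convolution
on the real line. There, by a theorem of Chistyakov and G\"otze, the class
$I_0$ of laws without indecomposable factors contains only point masses. We
show that Raikov's theorem reappears in the semigroup $(\Dtr(k),\boxplus)$ of
tracial distributions of bounded $k$-tuples, as soon as $k\geq 2$. For the
free counterparts of the classical infinitely divisible laws on $\bR^2$ with
bounded jumps we determine $I_0$ completely: such a law is in $I_0$ if and
only if it has no semicircular part and its L\'evy measure satisfies
\[
\Pi(\bR^2)\leq 1,\qquad \Pi(L)=0\ \mbox{ for every line $L$ through $0$}.
\tag{I}
\]
All its tracial factors are then compound free Poisson. If the second
condition in (I) holds and the first fails, then {\em every} distribution
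of a bounded pair, suitably dilated, is a factor. We also prove a Raikov
theorem for arbitrary $k$, show that it holds for all bounded free L\'evy
processes without semicircular part, and find exactly which non-tracial
semicircular families obey Cram\'er's theorem. The proofs go through the
$\eta$-series and the Boolean Bercovici--Pata bijection.
\end{abstract}

\head{1. Introduction}

Limit theorems for free convolution follow the classical ones very closely
\cite{BP99}. Decomposition theorems are the best known place where the two
theories part ways. Classically, the factors of a Gaussian law are Gaussian
(Cram\'er) and those of a Poisson law are translated Poisson laws (Raikov).
Khintchine showed that every law is a convolution of indecomposable laws and
of one law from the class $I_0$ of laws having no indecomposable factor. The
description of $I_0$ became the central problem of the subject, through the
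work of Linnik, Ostrovskii and Cuppens \cite{LO77,C69}. On the free side,
Bercovici and Voiculescu \cite{BV95} disproved Cram\'er's theorem and
Benaych-Georges \cite{BG05} disproved Raikov's. Chistyakov and G\"otze
\cite{CG11} then proved that the free class $I_0$ on $\bR$ consists of point
masses only. (See also \cite{BW08,W12} for indecomposable laws and
Khintchine's factorization.)

The purpose of this paper is to show that this collapse is special to one
variable. We work in the framework of Belinschi and Nica \cite{BN08}. Thus
$\Dc(k)$ is the set of joint distributions of $k$-tuples of selfadjoint
elements in $C^*$-probability spaces, and $R_\mu$ is the $R$-transform of
$\mu\in\Dc(k)$, a series in non-commuting indeterminates $z_1,\ldots,z_k$.
Let $\Dtr(k)\subseteq\Dc(k)$ be the set of tracial distributions; for $k=1$
the two sets coincide. We call $\mu\in\Dc(k)$ a {\em factor} of $\lambda$
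when $\lambda=\mu\boxplus\nu$ with $\nu\in\Dc(k)$. If $\lambda$ and $\mu$
are tracial, then so is $\nu$. A tracial distribution is {\em indecomposable}
if it is not a point mass and is not the free convolution of two tracial
distributions different from point masses. We write $I_0(k)$ for the set of
$\lambda\in\Dtr(k)$ with no indecomposable tracial factor.

A {\em L\'evy triple} on $\bR^k$ will consist of a vector $m\in\bR^k$, a real
positive semidefinite matrix $C$, and a compactly supported positive measure
$\Pi$ with $\Pi(\{0\})=0$ and $\int|x|^2d\Pi<\infty$. It determines a
$\boxplus$-infinitely divisible $\lambda_{m,C,\Pi}\in\Dtr(k)$, with
$R$-transform
\[
\sum_j m_jz_j+\sum_{i,j}C_{ij}z_iz_j
+\sum_{n\geq2}\int(x_1z_1+\cdots+x_kz_k)^n\,d\Pi(x).
\tag{1.1}
\]
The free cumulants of $\lambda_{m,C,\Pi}$ are the classical cumulants of the
infinitely divisible law on $\bR^k$ with the same triple. In the plane we
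can say exactly which of these distributions belong to $I_0$.

\itm{Theorem 1.} {\em Let $(m,C,\Pi)$ be a L\'evy triple on $\bR^2$, and put
$\lambda=\lambda_{m,C,\Pi}$. The following are equivalent.

(1) $\lambda\in I_0(2)$.

(2) Every tracial factor of $\lambda$ is $\boxplus$-infinitely divisible.

(3) $C=0$, $\Pi(\bR^2)\leq1$, and $\Pi(L)=0$ for every line $L$ through the
origin.

\noindent
When they hold, the tracial factors of $\lambda$ are exactly the
distributions $\lambda_{m',0,\Pi'}$ with $m'\in\bR^2$ and $\Pi'\leq\Pi$.}

\bigskip

For example, let $s$ be a standard semicircular element and let $x=x^*$ be
free from $s$. Neither $s^2$ nor $sxs$ obeys Raikov's theorem, but the pair
$(s^2,sxs)$ does, precisely when $x$ has no atoms.

At total mass $1$ the set of factors changes abruptly. For $\nu\in\Dc(k)$,
let $\nu_\ee$ be the distribution obtained by multiplying all $k$ variables
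by $\ee$.

\itm{Theorem 1'.} {\em Let $(m,C,\Pi)$ be a L\'evy triple on $\bR^2$.
Suppose that $\Pi$ dominates a measure of total mass greater than $1$ which
vanishes on every line through the origin. Then for every $\nu\in\Dc(2)$ and
all small enough $\ee>0$, the distribution $\nu_\ee$ is a factor of
$\lambda_{m,C,\Pi}$.}

\bigskip

The positive half of Theorem 1 holds in any number of variables, and also
for certain non-commuting jumps.

\itm{Theorem 2.} {\em Let $\cA$ be a von Neumann algebra without minimal
projections, generated by selfadjoint elements $a_1,\ldots,a_k$. Let $\Tr$
be a faithful normal trace on $\cA$ with $\Tr(1)\leq1$. Assume that either

(a) $a_1=1$, or

(b) the $a_j$ commute, and their joint spectral measure with respect to
$\Tr$ vanishes on every line through the origin.

\noindent
Let $\lambda$ be the compound free Poisson distribution with free cumulants
$\Tr(a_{j_1}\cdots a_{j_n})$. Then the tracial factors of $\lambda$ are
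exactly the translates of the distributions with free cumulants
\[
\Tr(c\,a_{j_1}\cdots a_{j_n}),\qquad
c \mbox{ central in }\cA,\quad 0\leq c\leq1 .
\tag{1.2}
\]
In particular $\lambda\in I_0(k)$.}

\bigskip

When $\cA$ is a II$_1$ factor, (1.2) gives only the powers
$\lambda^{\boxplus t}$, $0\leq t\leq1$, just as in Raikov's theorem.

For processes the restriction on the mass disappears. By a {\em bounded free
L\'evy process} with triple $(m,C,\Pi)$ on $\bR$ we mean a family
$(X_t)_{t\geq0}$ with $X_0=0$ and free increments, where $X_t-X_s$ has
distribution $\lambda_{m,C,\Pi}^{\boxplus(t-s)}$.

\itm{Theorem 3.} {\em Let $(X_t)$ be such a process. Suppose that
$(X_t)$ has the same joint distribution as $(Y_t+Z_t)$, where $(Y_t)$ and
$(Z_t)$ are free families of selfadjoint elements in a tracial
$C^*$-probability space.

$1^o$ If $C=0$, there is a measurable $c:[0,\infty)\times\bR\to[0,1]$ such
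that, for $n\geq2$,
\[
\kappa_n(Y_{t_1},\ldots,Y_{t_n})
=\int_0^{\min t_i}\!\!\int c(s,x)\,x^n\,d\Pi(x)\,ds .
\]
In particular the increments of $(Y_t)$ are free and
$\boxplus$-infinitely divisible.

$2^o$ If $C>0$, there is a decomposition in which the increments of $(Y_t)$
have neither of these two properties.}

\bigskip

So Raikov's theorem fails for the free Poisson law and holds for the free
Poisson process. Cram\'er's theorem, in turn, can only be recovered by
giving up traciality.

\itm{Theorem 4.} {\em Let $C$ be a complex positive semidefinite
$k\times k$ matrix, and let $\lambda\in\Dc(k)$ have
$R_\lambda=\sum C_{ij}z_iz_j$. All factors of $\lambda$ in $\Dc(k)$ have
$R$-transforms of degree at most $2$ if and only if the range of $C$
contains no non-zero real vector.}

\bigskip

The idea of the proofs is that a free factorization of $\lambda$ produces a
Boolean one, and a Boolean factorization is described by an operator in a
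commutant. This step rests on the multi-variable subordination of Nica
\cite{N09}, which extends work of Lenczewski \cite{L07}. In one variable,
subordination is also the tool of \cite{CG11,BW08}. In the opposite
direction, the Boolean Bercovici--Pata bijection of \cite{BN08} turns
Boolean factors into free ones. As observed in \cite[Remark 5.9]{BN08}, that
bijection does not preserve traciality, because interval partitions are not
invariant under rotation. The same defect is behind our main new point: when
the jumps are diffuse and can be recovered from the $k$-tuple, almost no
Boolean factor is compatible with traciality.

We do not obtain a description of all of $I_0(k)$. For $k\geq3$, and for
non-commuting jumps, we only give the sufficient conditions of Theorem 2.

The paper is arranged as follows. Section 2 collects the facts about series
that we need, and Section 3 translates them to the full Fock space. Section
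4 contains the rigidity result at the centre of the paper, Proposition 4.3.
Theorems 2 and 3, except for the counterexample in Theorem 3, are proved in
Section 5. The remaining statements are proved in Section 6.

\head{2. Some basic facts about series}

\noindent{\bf 2.1 Notation.}
We identify a word $w=j_1\cdots j_n$ with the monomial
$z_{j_1}\cdots z_{j_n}$, and write $|w|=n$ and $w^*=j_n\cdots j_1$. For
operators $T_j$ we put $T_w=T_{j_1}\cdots T_{j_n}$. Let $\cP$ be the
$*$-algebra of polynomials in the $z_j$, and $\cP_0$ the set of those
without constant term. Distributions and series are both viewed as linear
functionals on $\cP$; thus $f(w)$ is the coefficient of $w$ in the series
$f$. Inner products are linear in the first variable.

The moment series of $\rho$ is $M_\rho=\sum_{w\neq\emptyset}\rho(w)w$, and
$\eta_\rho=M_\rho(1+M_\rho)^{-1}$. The $R$-transform is the unique solution
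of
\[
R_\rho\bigl(z_1(1+M_\rho),\ldots,z_k(1+M_\rho)\bigr)=M_\rho
\tag{2.1}
\]
\cite[Lecture 16]{NS06}. A series $f$ is {\em selfadjoint} if
$f(w^*)=\overline{f(w)}$, {\em exponentially bounded} if
$|f(w)|\leq\gamma^{|w|}$ for some $\gamma$, and {\em cyclic} if
$f(uv)=f(vu)$. For $\rho\in\Dc(k)$ the series $R_\rho$ is selfadjoint and
exponentially bounded \cite[Lemma 5.6]{BN08}. It is cyclic exactly when
$\rho$ is tracial, since non-crossing partitions are permuted by rotations.

For Theorem 3 we also need infinitely many variables. A distribution is then
required to be in $\Dc$ on each finite subfamily. The statements below that
are used in this generality involve finitely many indices at a time.

\itm{2.2 Remark} {\em (review of $\eta$-series).}
$1^o$ Let $\rho$ be the distribution of bounded selfadjoint operators $X_j$
with respect to a unit vector $\Omega$. Let $Q$ be the projection onto
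$\Omega^\perp$. Define a linear map $P\mapsto P^\circ$ on $\cP$ by
\[
\emptyset^\circ=\Omega,\qquad
(j_1\cdots j_n)^\circ=QX_{j_1}QX_{j_2}\cdots QX_{j_n}\Omega .
\]
Inserting $1=Q+(1-Q)$ between the factors of $X_w$ gives
\[
X_w\Omega=\sum_{w=w'w''}\rho(w'')\,(w')^\circ .
\tag{2.2}
\]
It also gives the expansion of $\rho(w)$ over interval partitions, whence
\[
\eta_\rho(P^*P')=\ip{P'^\circ}{P^\circ},\qquad P,P'\in\cP_0 .
\tag{2.3}
\]

$2^o$ Put $\cE_c(k)=\{\eta_\rho\mid\rho\in\Dc(k)\}$. By (2.3), every
$g\in\cE_c(k)$ satisfies $g(P^*P)\geq0$ on $\cP_0$. Conversely, let $g$ be a
selfadjoint, exponentially bounded series without constant term which has
this positivity. The GNS construction on $\cP_0$ gives selfadjoint operators
$T_j$ and vectors $\xi_j$ with $g(iwj)=\ip{T_w\xi_j}{\xi_i}$. The $T_j$ are
bounded, by the iterated Cauchy--Schwarz argument of
\cite[Proposition 4.2]{BN08}. By (2.3), the block operators
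$\left(\begin{smallmatrix}g(j)&\xi_j^*\\ \xi_j&T_j\end{smallmatrix}\right)$
have $\eta$-series $g$. Hence $g\in\cE_c(k)$.

$3^o$ By \cite[Theorem 1]{BN08}, $\cE_c(k)$ is also the set of
$R$-transforms of the $\boxplus$-infinitely divisible elements of $\Dc(k)$.

\itm{2.3 Definition.} Let $\rho,X_j,\Omega$ be as above. For a series $f$
without constant term, put
\[
L_\rho f=f\bigl(z_1(1+M_\rho),\ldots,z_k(1+M_\rho)\bigr)\,(1+M_\rho)^{-1}.
\]
This transformation appears in \cite{N09} and \cite{A10}. By (2.1) we have
$L_\rho R_\rho=\eta_\rho$.

A {\em marking} of a word $w$ is a factorization
$w=w_0j_1w_1\cdots j_nw_n$, where $n\geq0$, the $j_i$ are letters, and the
{\em gaps} $w_i$ are possibly empty words. Its {\em marked word} is
$j_1\cdots j_n$. For non-empty words $w,v$ we have, and define,
\begin{align*}
(L_\rho f)(w)&=\sum_{w_0=w_n=\emptyset}
   \rho(w_1)\cdots\rho(w_{n-1})\,f(j_1\cdots j_n),\\
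\Gamma w&:=\sum_{w_n=\emptyset}
   \rho(w_0)\cdots\rho(w_{n-1})\,j_1\cdots j_n\ \in\cP_0,\\
D_vw&:=\sum_{w_n=\emptyset,\ j_1\cdots j_n=v}
   \rho(w_1)\cdots\rho(w_{n-1})\,X_{w_0}\Omega .
\end{align*}
The sums run over the markings of $w$ which satisfy the indicated
conditions. We extend $\Gamma$ and $D_v$ linearly to $\cP_0$. The maps
$L_\rho$ and $\Gamma$ are triangular with respect to length, with $1$ on the
diagonal, so they are bijective. Also, $L_\rho$ preserves selfadjointness
and exponential boundedness. For $P,P'\in\cP_0$ we have
\[
(L_\rho f)(z_iP)=f(z_i\,\Gamma P),
\tag{2.4}
\]
\[
(L_\rho f)(P^*P')=\sum_{u,v\neq\emptyset}f(u^*v)\,\ip{D_vP'}{D_uP}.
\tag{2.5}
\]
The first formula is immediate. For the second, mark a word $w^*w'$ so that
its first and last letters are marked. The gap containing the junction has
the form $w_0^*w_0'$, and it contributes
$\ip{X_{w_0'}\Omega}{X_{w_0}\Omega}$.

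\itm{2.4 Proposition.}
$1^o$ If $\lambda=\mu\boxplus\nu$ with $\mu,\nu\in\Dc(k)$, then
$L_\lambda R_\mu\in\cE_c(k)$.

$2^o$ If $\rho\in\Dc(k)$ and $L_\rho f\in\cE_c(k)$, then $R_\rho+f$ is the
$R$-transform of an element of $\Dc(k)$.

\pf $1^o$ By \cite[Theorems 1.3 and 1.4]{N09} there is $\sigma\in\Dc(k)$
whose moments are sums over non-crossing partitions, with outer blocks
weighted by $R_\mu$ and inner blocks by $R_\lambda$. The coefficients of
$\eta_\sigma$ are the sums over the partitions with a single outer block.
Summing inside each gap of that block gives $\eta_\sigma=L_\lambda R_\mu$.

$2^o$ By Remark 2.2.3 we have $L_\rho f=R_\sigma$ with $\sigma\in\Dc(k)$.
Realize $\sigma$ by operators $S_j$ and a unit vector, and let $P_0$ be the
projection onto that vector. Let $\omega\in\Dc(k)$ be the distribution of
the operators $S_j\otimes1+P_0\otimes X_j$ in the product state. (This is a
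monotone convolution; compare \cite{A10}.) Put $z_j'=z_j(1+M_\sigma)$. Since
$P_0S_wP_0=\sigma(w)P_0$, expanding the moments gives
\[
1+M_\omega=(1+M_\sigma)\bigl(1+M_\rho(z')\bigr).
\]
So $z_j'':=z_j(1+M_\omega)$ equals $z_j'(1+M_\rho(z'))$. By (2.1) and the
definition of $L_\rho$,
\[
R_\rho(z'')=M_\rho(z'),\qquad
f(z'')=R_\sigma(z')\bigl(1+M_\rho(z')\bigr)
=M_\sigma\bigl(1+M_\rho(z')\bigr).
\]
The sum of these two series is $M_\omega$. Hence $R_\omega=R_\rho+f$. \QED

\head{3. Factors, on the full Fock space}

\noindent{\bf 3.1 Definition} {\em (the Fock model).}
Let $T_j$ be bounded selfadjoint operators on a Hilbert space $\cH$, let
$\xi_j\in\cH$, and let $m_j\in\bR$. On
$\cF=\bC\Omega\oplus\bigoplus_{n\geq1}\cH^{\otimes n}$ we use the left and
right creation operators $\ell(\xi)$ and $r(\xi)$. We also use the operator
$\Lambda(T)$, which applies $T$ to the first tensor factor and kills
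$\Omega$. Put
\[
N_j=\ell(\xi_j)+\Lambda(T_j),\qquad X_j=m_j+\ell(\xi_j)^*+N_j .
\]
The distribution $\rho$ of the $X_j$ has $R_\rho(j)=m_j$ and
$R_\rho(iwj)=\ip{T_w\xi_j}{\xi_i}$ \cite[Lecture 13]{NS06}.

Write $\xi_{wj}=T_w\xi_j$, and define a linear map $\Psi:\cP\to\cF$ by
\[
\Psi(w)=N_w\Omega
=\sum_{w=v_1\cdots v_n}\xi_{v_1}\otimes\cdots\otimes\xi_{v_n},
\tag{3.1}
\]
where the $v_i$ are non-empty. Let $\cF_X$ be the closure of $\Psi(\cP)$.
Finally, let $\partial_v:\cP\to\cP$ delete the suffix $v$. That is,
$\partial_v(wv)=w$, and $\partial_v$ kills the words not ending in $v$.

\itm{3.2 Lemma.} For $P\in\cP_0$ and $v\neq\emptyset$ we have
\[
P^\circ=\Psi(\Gamma P),\qquad D_vP=\Psi(\partial_v\Gamma P),\qquad
P^\circ=\sum_{v\neq\emptyset}D_vP\otimes\xi_v .
\tag{3.2}
\]
Moreover, $\cF_X$ is the closed span of the vectors $X_w\Omega$.

\pf Write $M=M_\rho$ and $\tilde z_j=(1+M)z_j$. Consider the formal series
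\[
e=\sum_w\tilde z_w\Psi(w),\qquad \theta_j=\sum_wR_\rho(jw)\,\tilde z_w ,
\]
the first of which has coefficients in $\cF$. By (3.1),
\[
\sum_j\tilde z_jN_je=e-\Omega,\qquad (m_j+\ell(\xi_j)^*)\,e=\theta_je .
\]
Also $\sum_jz_j\theta_j=L_\rho R_\rho=\eta_\rho$, and
$(1+M)^{-1}=1-\eta_\rho$. Therefore
\[
\sum_jz_jQX_je=(1-\eta_\rho)(e-\Omega)+\eta_\rho(e-\Omega)=e-\Omega .
\]
This recursion has the unique solution $e=\sum_wz_w\,w^\circ$. Comparing
coefficients gives the first formula in (3.2). Together with (2.2) it shows
that
\[
X_w\Omega=\sum\rho(w_0)\cdots\rho(w_n)\,\Psi(j_1\cdots j_n),
\tag{3.3}
\]
where the sum is over all markings of $w$. This relation is triangular,
which gives the statement about $\cF_X$.

In $\Psi(\partial_v\Gamma w)$, fix the positions of the last $|v|$ marked
letters, and sum over the markings of the part of $w$ that precedes them. By
(3.3) the result is $D_vw$. The third formula follows from the first two by
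splitting off the last tensor factor in (3.1). \QED

\bigskip

The next proposition constrains the factors of $\rho$. The one after it
constructs factors.

\itm{3.3 Proposition.} Let $\mu$ be a factor of $\rho$. There is an operator
$0\leq B\leq1$ on $\cF_X\ominus\bC\Omega$, commuting with every $QX_jQ$,
such that
\[
(L_\rho R_\mu)(P^*P')=\ip{BP'^\circ}{P^\circ},\qquad P,P'\in\cP_0 .
\tag{3.4}
\]
The vectors $b_i=B\xi_i$ satisfy
\[
R_\mu(z_iP)=\ip{\Psi(P)}{b_i},\qquad P\in\cP_0 .
\tag{3.5}
\]

\pf Write $\rho=\mu\boxplus\nu$. By Proposition 2.4.1, the series
$L_\rho R_\mu$ and $L_\rho R_\nu$ define positive forms on $\cP_0$. Their
sum is the form (2.3). By Lemma 3.2 the vectors $P^\circ$, $P\in\cP_0$, are
dense in $\cF_X\ominus\bC\Omega$. This gives $B$ and (3.4). The commutation
follows from $(z_jP)^\circ=QX_jQP^\circ$ and $P^*(z_jP')=(z_jP)^*P'$.
Finally, (2.4), (3.4) and (3.2) give
\[
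R_\mu(z_i\Gamma P)=\ip{BP^\circ}{\xi_i}=\ip{\Psi(\Gamma P)}{b_i},
\]
and $\Gamma$ is onto. \QED

\itm{3.4 Proposition.} Suppose that there are bounded operators
$E_1,\ldots,E_k$ on $\cF$ with $E_j\Psi(P)=\Psi(\partial_jP)$ for all
$P\in\cP$. Let $\nu\in\Dc(k)$ and $c>0$. Then $\nu_\ee$ is a factor of
$\rho^{\boxplus(1+c)}$ for all small enough $\ee>0$.

\pf By (3.2) we have $D_vP=E_vP^\circ$. Let $K=\max_j\|E_j\|$, and choose
$\gamma$ with $|R_\nu(w)|\leq\gamma^{|w|}$. Since
$R_{\nu_\ee}(w)=\ee^{|w|}R_\nu(w)$, formula (2.5) gives
\[
|(L_\rho R_{\nu_\ee})(P^*P)|
\leq\sum_{n\geq2}(n-1)(kK\gamma\ee)^n\,\|P^\circ\|^2,\qquad P\in\cP_0 .
\]
For small $\ee$ the right-hand side is at most
$c\|P^\circ\|^2=c\,\eta_\rho(P^*P)$. Then
$L_\rho(cR_\rho-R_{\nu_\ee})\in\cE_c(k)$, by Remark 2.2.2. By Proposition
2.4.2, the series $(1+c)R_\rho-R_{\nu_\ee}$ is the $R$-transform of an
element of $\Dc(k)$. \QED

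\bigskip

The $E_j$ are a version of Voiculescu's dual systems \cite{V98}. The idea of
producing factors by small perturbations of an $R$-transform is due to
Bercovici and Voiculescu \cite{BV95}.

\head{4. A rigidity property of tracial factors}

\noindent{\bf 4.1 Notation.}
Let $\cA$ be a von Neumann algebra with a faithful normal semifinite trace
$\Tr$. Put $\cH=L^2(\cA,\Tr)$ and $\fa=\cA\cap\cH$. Let $(a_j)$ be a
possibly infinite family of selfadjoint elements of $\fa$. We assume that
\[
\cH_0:=\mathrm{span}\{a_w\mid w\neq\emptyset\}
\]
is dense in $\cH$, so that the $a_j$ generate $\cA$. We use the Fock model
in which $\xi_j=a_j$ and $T_j$ is left multiplication by $a_j$. Its
distribution $\rho$ is tracial, and $R_\rho(w)=\Tr(a_w)$ for $|w|\geq2$. We
say that the family $(a_j)$ is {\em full} if $\cF_X=\cF$. This does not
depend on the means $m_j$.

\itm{4.2 Remark.}
$1^o$ Let $\cT\subseteq\cF$ be the span of $\Omega$ and of the elementary
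tensors with factors in $\fa$. It is an associative algebra with unit
$\Omega$ under the product
\begin{align*}
(h_1\otimes\cdots\otimes h_n)\cdot(g_1\otimes\cdots\otimes g_l)
={}&h_1\otimes\cdots\otimes h_ng_1\otimes\cdots\otimes g_l\\
&+h_1\otimes\cdots\otimes h_n\otimes g_1\otimes\cdots\otimes g_l .
\end{align*}
The map $\Psi:\cP\to\cT$ is the unital homomorphism with $\Psi(z_j)=a_j$.
Left multiplication by $a\in\fa$ is the bounded operator
$\ell(a)+\Lambda(a)$, and $\fa$ generates $\cT$. So left multiplication by
any element of $\cT$ extends to a bounded operator on $\cF$. By symmetry,
the same holds for right multiplication.

$2^o$ For $h,g\in\cH$ and finitely many mutually orthogonal projections
$e_\alpha\in\cA$,
\[
\Bigl\|\sum_\alpha he_\alpha\otimes e_\alpha g\Bigr\|^2
=\sum_\alpha\|he_\alpha\|^2\|e_\alpha g\|^2
\leq\|g\|^2\max_\alpha\|he_\alpha\|^2 .
\tag{4.1}
\]
We will also use this with the two factors interchanged, and with further
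fixed tensor factors inserted. It is the estimate behind the diagonal
measures of free stochastic calculus \cite{A00}.

\itm{4.3 Proposition.} Suppose that $\cA$ has no minimal projections and
that $(a_j)$ is full. The tracial factors of $\rho$ are exactly the
distributions $\mu$ with arbitrary real means and with
\[
R_\mu(w)=\Tr(ca_w),\qquad |w|\geq2,
\]
where $c$ is central in $\cA$ and $0\leq c\leq1$.

\pf Given $c$, the Fock models with vectors $c^{1/2}a_j$ and
$(1-c)^{1/2}a_j$ yield such a factor and its complement. Conversely, let
$\mu$ be a tracial factor. Put $f=R_\mu$, and take $B$ and $b_i$ from
Proposition 3.3.

\medskip

{\em Fact 1. For all $i,j$ and all $p,q\in\cT$,}
\[
\ip{p\cdot a_j\cdot q}{b_i}=\ip{q\cdot a_i\cdot p}{b_j}.
\tag{4.2}
\]

{\em Verification.} For $p=\Psi(P)$ and $q=\Psi(P')$, formula (3.5) turns
(4.2) into $f(z_iPz_jP')=f(z_jP'z_iP)$. This holds because $f$ is cyclic.
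By Remark 4.2.1, both sides of (4.2) are continuous in $p$ for fixed
$q\in\cT$, and continuous in $q$ for fixed $p\in\cT$. Since $\Psi(\cP)$ is
dense, we can extend the identity first in $p$ and then in $q$.

\medskip

{\em Fact 2. Each $b_i$ belongs to $\cH$.}

{\em Verification.} Fix $i$, $j$, $n\geq2$ and $h_1,\ldots,h_n,g\in\fa$.
Put $p=h_1\otimes\cdots\otimes h_n$. Choose a maximal abelian subalgebra of
$\cA$ containing $a_j$. It has no minimal projections, since $\cA$ has none.
So, given finitely many $h\in\cH$, it contains finite partitions of unity
$(e_\alpha)$ for which all the norms $\|he_\alpha\|$ are as small as we
like. Apply (4.2) to
\[
p_\alpha=h_1\otimes\cdots\otimes h_{n-1}\otimes h_ne_\alpha,
\qquad q_\alpha=e_\alpha g,
\]
and sum over $\alpha$.

As $e_\alpha$ commutes with $a_j$, the vector
$\sum_\alpha p_\alpha\cdot a_j\cdot q_\alpha$ is the tensor product of
$h_1\otimes\cdots\otimes h_{n-1}$ with
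\[
h_na_jg+\sum_\alpha\bigl(h_na_je_\alpha\otimes e_\alpha g
+h_ne_\alpha\otimes e_\alpha a_jg
+h_ne_\alpha\otimes a_j\otimes e_\alpha g\bigr).
\]
By (4.1), the sum over $\alpha$ can be made arbitrarily small.

On the other side, $g\cdot a_i\cdot p$ is a sum of four elementary tensors
$y_1\otimes\cdots\otimes y_l$, each with $l\geq n\geq2$. Hence
$\sum_\alpha q_\alpha\cdot a_i\cdot p_\alpha$ is a sum of four vectors
\[
\sum_\alpha e_\alpha y_1\otimes y_2\otimes\cdots\otimes y_le_\alpha .
\]
By (4.1), the same partition can be chosen to make these arbitrarily small
too. In the limit we obtain
\[
\ip{h_1\otimes\cdots\otimes h_{n-1}\otimes h_na_jg}{b_i}=0 .
\]
The closed span of the elements $h_na_jg$, as $j$, $h_n$ and $g$ vary,
contains $\cH_0$ and is thus $\cH$. Therefore $b_i\perp\cH^{\otimes n}$ for
all $n\geq2$. Since $b_i\perp\Omega$, Fact 2 follows.

\medskip

It remains to find $c$. For a word $v=v'j$ put $d_v=a_{v'}b_j\in\cH$. The
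component of $\Psi(w)$ in $\cH$ is $a_w$. So (3.5) and Fact 2 give
$f(v^*u)=\ip{a_u}{d_v}$ for non-empty $u,v$. As $f$ is selfadjoint,
\[
\ip{d_v}{a_u}=f(u^*v)=\ip{a_v}{d_u}.
\]
Since $\cH_0$ is dense, $Ta_v=d_v$ therefore defines a symmetric linear map
$T:\cH_0\to\cH$.

Identify $\cF\ominus\bC\Omega$ with $\cF\otimes\cH$ by splitting off the
last factor. The operator $1\otimes T$ is defined and symmetric on the
algebraic tensor product of $\cF$ and $\cH_0$. By (3.4), (2.5) and the last
formula in (3.2), we have $BP^\circ=(1\otimes T)P^\circ$ for $P\in\cP_0$.
So for $h\in\cH_0$,
\[
\ip{Bh}{P^\circ}=\ip{h}{(1\otimes T)P^\circ}=\ip{Th}{P^\circ}.
\]
Thus $Th=Bh$, and $T$ extends to an operator $0\leq T\leq1$ on $\cH$.

By its definition, $T$ commutes with left multiplication by each $a_j$.
Hence it is right multiplication by some $c\in\cA$ with $0\leq c\leq1$, and
$f(w)=\Tr(a_wc)$ for $|w|\geq2$. Finally, $f(wj)=f(jw)$ says that
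$\Tr(a_w(a_jc-ca_j))=0$ for all $w\neq\emptyset$. So $c$ commutes with every
$a_j$, and is central. \QED

\head{5. Proofs of Theorems 2 and 3}

We keep Notation 4.1. Our task is now to prove fullness.

\itm{5.1 Lemma.}
$1^o$ If $\cH_0\subseteq\cF_X$, then $(a_j)$ is full.

$2^o$ Let ${\cal B}$ be a set of central projections, closed under products,
such that $ea_j\in\cF_X$ for all $e\in{\cal B}$ and all $j$. Suppose that
for every $j$ and every $\ee>0$ there are finitely many mutually orthogonal
$e_\alpha\in{\cal B}$ with $\sum e_\alpha a_j=a_j$ and
$\|e_\alpha a_j\|\leq\ee$ (norm of $\cH$). Then $(a_j)$ is full.

\pf The space $\cF_X$ is invariant under right multiplication by
$\Psi(\cP)$. So for $h\in\fa\cap\cF_X$ we have
$h\cdot\Psi(\cP)\subseteq\cF_X$, and by continuity
$h\cdot\cF_X\subseteq\cF_X$.

$1^o$ Suppose that $\cH^{\otimes n}\subseteq\cF_X$, which is true for $n=1$.
For $h\in\cH_0$ and $y\in\cH^{\otimes n}$ we get
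$h\otimes y=h\cdot y-\Lambda(h)y\in\cF_X$. Hence
$\cH^{\otimes(n+1)}\subseteq\cF_X$.

$2^o$ We show by induction on $|w|\geq1$ that $ea_w\in\cF_X$ for all
$e\in{\cal B}$. If this holds for $w$, then $\cF_X$ contains
\[
\sum_\alpha(ee_\alpha a_j)\cdot(e_\alpha a_w)
=ea_ja_w+\sum_\alpha ee_\alpha a_j\otimes e_\alpha a_w .
\]
By (4.1) the last sum has norm at most $\ee\|a_w\|$. So $ea_{jw}\in\cF_X$.
Each $a_w$ is a finite sum of elements $ea_w$, and $1^o$ applies. \QED

\itm{5.2 Lemma.} Under the hypotheses of Theorem 2, the family $(a_j)$ is
full.

\pf In both cases $\cH_0$ is dense in $\cH$. Since $\Tr(1)\leq1$, we can
place $\cA$ in a tracial $W^*$-probability space $(\cM,\tau)$, with
$\tau|_\cA=\Tr$, and with the unit of $\cA$ a projection $e\in\cM$. We can
also arrange that $\cM$ contains a standard semicircular element $s$ free
from $\cA$. The elements $sbs$, $b\in\cA$, have the free cumulants
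$\Tr(b_1\cdots b_n)$ \cite[Lecture 12]{NS06}. So they have the same joint
$*$-distribution as the operators
\[
X(b)=\Tr(b)+\ell(b)+\ell(b^*)^*+\Lambda(b)
\]
on $\cF$. Let $\cN$ be the von Neumann algebra generated by $1$ and the
$sa_js$. If $sbs\in\cN$, then $sbs$ is an $L^2$-limit of polynomials in the
$sa_js$. Then $X(b)\Omega\in\cF_X$ by Lemma 3.2, and so $b\in\cF_X$.

The operators affiliated with $\cM$ form a topological $*$-algebra for
convergence in measure, and those affiliated with $\cN$ form a closed
subalgebra \cite{N74}. Let $\cS$ be the set of operators $b$ affiliated with
$\cA$ such that $sbs$ is affiliated with $\cN$. It is a linear space, closed
in measure, and it contains the $a_j$. By the preceding paragraph, its
bounded elements belong to $\cF_X$.

Let $a=\sum v_ja_j$, $v\in\bR^k$, have support $e$. We claim that
\[
b,b'\in\cS\ \Rightarrow\ ba^{-1}b'\in\cS ,
\tag{5.1}
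\]
where $a^{-1}$ is the inverse of $a$ among the operators affiliated with
$\cA$. Let $Y=sas$, and let $Y^+$ be its inverse on its support. Then $Y^+$
is affiliated with $\cN$, and $YY^+Y=Y$. The element $s$ has no kernel, so
it is invertible among the operators affiliated with $\cM$. Cancelling it,
we get $a(sY^+s)a=a$, that is, $e(sY^+s)e=a^{-1}$. Hence
$(sbs)Y^+(sb's)=s(ba^{-1}b')s$, which proves (5.1).

In case (a) take $a=a_1$. Then $\cS$ is an algebra, so
$\cH_0\subseteq\cF_X$, and Lemma 5.1.1 applies.

In case (b) we have $\cA=L^\infty(\Pi)$, where $\Pi$ is the joint spectral
measure and $a_j(x)=x_j$. By Fubini's theorem there is $v$ such that
$a(x)=\sum v_jx_j$ is non-zero $\Pi$-almost everywhere. Put $y(x)=x/a(x)$.
By (5.1), the space $\cS$ is invariant under multiplication by polynomials
in $y$. Every bounded Borel function of $y$ is a limit in measure of such
polynomials. Hence $1_{\{y\in U\}}a_j\in\cF_X$ for all Borel sets $U$. The
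level sets of $y$ lie in lines through the origin, so the distribution of
$y$ has no atoms. Lemma 5.1.2 thus applies to the projections
$1_{\{y\in U\}}$. \QED

\itm{5.3 Remark} {\em (proofs of Theorem 2 and of Theorem 3.1).}

(a) The description of the factors in Theorem 2 follows from Lemma 5.2 and
Proposition 4.3. Each of them is the free convolution square of a tracial
distribution (replace $c$ by $c/2$ and halve the means). So none is
indecomposable.

(b) For part $1^o$ of Theorem 3 we may assume $\Pi\neq0$. Take
$\cA=L^\infty([0,\infty)\times\bR,\,ds\otimes\Pi)$ and
$a_t(s,x)=1_{(0,t]}(s)\,x$. The process $(X_t)$ has free cumulants
$\Tr(a_{t_1}\cdots a_{t_n})$ for $n\geq2$. The algebra $\cA$ has no minimal
projections. The functions $1_{(t,t']}(s)\,x^n$, $n\geq1$, span a dense
subspace of $\cH$, so $\cH_0$ is dense. Let ${\cal B}$ consist of the
indicators of the time intervals $(t,t']$. For $e\in{\cal B}$, each $ea_t$
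is a difference of two members of the family. By Lemma 5.1.2 the family is
full, and Proposition 4.3 gives the formula for the cumulants of $(Y_t)$.
That formula shows that the increments over disjoint intervals have
vanishing mixed cumulants, and that each increment is compound free Poisson
or a limit of such laws, up to translation.

\itm{5.4 Remark.} The word ``tracial'' cannot be removed from Theorem 2. Use
the Fock model of $\rho=\lambda^{\boxplus1/3}$, which is again full. Let
$\zeta=1\in\cH$ and $r=r(\zeta)$. The commutator of $QX_jQ$ with $rr^*$ is
$\ip{\cdot}{\zeta}a_j-\ip{\cdot}{a_j}\zeta$, and its commutator with
$Q(r+r^*)Q$ is the opposite operator. So $B=Q(r+r^*+rr^*)Q$ commutes with
every $QX_jQ$. There is therefore a series $f$ without linear terms such
that $(L_\rho f)(P^*P')=\ip{BP'^\circ}{P^\circ}$ on $\cP_0$. By Proposition
2.4.2, for small $\ee$ the two series $\frac32R_\rho\pm\ee f$ are
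$R$-transforms of elements of $\Dc(k)$, and their sum is $R_\lambda$. They
satisfy (3.5) with $b_i=\frac32a_i\pm\ee Ba_i$. Since $Ba_i$ has the
component $a_i\otimes\zeta$, the verification of Facts 1 and 2 shows that
they are not cyclic.

\head{6. Proofs of Theorems 1, 1' and 4}

We first show that in the plane, once the mass exceeds $1$, the operators
required by Proposition 3.4 exist.

\itm{6.1 Lemma.} Let $t>1$, and choose $\delta>0$ with
$4\sqrt\delta<(1-t^{-1/2})^2$. Let $\Pi'$ be a measure of mass $t$ on
$\bR^2$, carried by finitely many bounded Borel sets $U_\alpha$ with
$\Pi'(U_\alpha)\leq\delta t$. Suppose that $|\det(x,y)|$ is bounded away
from $0$ for $x\in U_\alpha$, $y\in U_\beta$, $\alpha\neq\beta$. Then, in
the Fock model of $\lambda_{0,0,\Pi'}$, there are vectors
$\chi_1,\chi_2\in\cF$ such that $\ip{\Psi(w)}{\chi_j}$ equals $1$ for $w=j$
and $0$ for every other word.

\pf Here $\cH=L^2(\Pi')$ and $\xi_w(x)=x_w$. To $b\in\cF$ associate the
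series $\hat b=\sum_w\ip{\Psi(w)}{b}\,z_w$. We are looking for $\chi_j$ with
$\hat\chi_j=z_j$. By (3.1), for $h\in\cH$ and $b\in\cF$,
\[
\widehat{\ell(h)b}=\hat h\,\hat b,\qquad
\widehat{r(h)b}=\hat b\,\hat h .
\tag{6.1}
\]
Write $z\cdot x=x_1z_1+x_2z_2$ and $u_x=\sum_{n\geq1}(z\cdot x)^n$. For real
functions $h\in\cH$ and $g\in\cH^{\otimes2}$ we have
\[
\hat h=\int u_x\,h(x)\,d\Pi'(x),\qquad
\hat g=\iint u_xu_y\,g(x,y)\,d\Pi'(x)\,d\Pi'(y).
\]

Fix $j$, and let $x,y$ lie in different sets $U_\alpha$. They form a basis
of $\bR^2$; this is where $k=2$ is used. So
$z_j=\varphi\,z\cdot x+\psi\,z\cdot y$, where $\varphi$ and $\psi$ are
bounded real functions of $(x,y)$. Since $(1+u_x)\,z\cdot x=u_x$, we get
\[
(1+u_x)\,z_j\,(1+u_y)=\varphi\,u_x(1+u_y)+\psi\,(1+u_x)u_y .
\]
Integrate over all such pairs against $t^{-2}\,\Pi'\otimes\Pi'$. With
$p_\alpha=\Pi'(U_\alpha)/t$ and $h_\alpha=1_{U_\alpha}/t$, the result is
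\[
\sum_{\alpha\neq\beta}(p_\alpha+\hat h_\alpha)\,z_j\,(p_\beta+\hat h_\beta)
=\hat b
\tag{6.2}
\]
for some $b\in\cH\oplus\cH^{\otimes2}$.

Put $h=\sum h_\alpha$, and consider on $\cF$ the operator
\begin{align*}
S&=\sum_{\alpha\neq\beta}(p_\alpha+\ell(h_\alpha))(p_\beta+r(h_\beta))\\
&=(1+\ell(h))(1+r(h))
-\sum_\alpha(p_\alpha+\ell(h_\alpha))(p_\alpha+r(h_\alpha)).
\end{align*}
We have $\|h\|=t^{-1/2}<1$. So the first term is invertible, and its inverse
has norm at most $(1-t^{-1/2})^{-2}$. The $h_\alpha$ are orthogonal, with
$\|h_\alpha\|^2\leq p_\alpha\leq\delta$, and $\sum p_\alpha=1$. So the last
sum has norm at most
\[
\sum p_\alpha^2+2\Bigl(\sum p_\alpha^3\Bigr)^{1/2}
+\Bigl(\sum p_\alpha^2\Bigr)^{1/2}
\leq3\delta+\sqrt\delta\leq4\sqrt\delta .
\]
Hence $S$ is invertible. Put $\chi_j=S^{-1}b$. By (6.1), equation (6.2)
remains true with $\hat\chi_j$ in place of $z_j$. Subtract the two
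equations. A non-zero term of lowest degree in $\hat\chi_j-z_j$ would
survive, multiplied by $1-\sum p_\alpha^2\neq0$. So $\hat\chi_j=z_j$. \QED

\itm{6.2 Remark} {\em (proof of Theorem 1').}
Restrict the measure in the hypothesis to a set $\{|x|\geq\ee_0\}$ on which
its mass is greater than $1$. This mass is finite; fix $t>1$ smaller than
it, and fix $\delta$ as in Lemma 6.1. The image of the restricted measure on
the circle of lines through $0$ has no atoms. So we can choose finitely many
disjoint closed arcs, each of mass at most $\delta$, whose total mass is
$\kappa t$ with $\kappa>1$. Let $U_\alpha$ be the set of points of the
support, with $|x|\geq\ee_0$, that lie over the $\alpha$-th arc. Restrict
the measure to $\bigcup U_\alpha$ and divide it by $\kappa$. We obtain a
measure $\Pi'$ to which Lemma 6.1 applies, and $\kappa\Pi'\leq\Pi$.

Fix $1<\theta<\kappa$, and pass to the Fock model of
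$\rho=\lambda_{0,0,\theta\Pi'}$. The vectors $\Psi(w)$ are the same
functions as before, and the inner product in degree $n$ is multiplied by
$\theta^n$. Let $\chi_j^{(n)}$ be the component of degree $n$ of $\chi_j$.
Let $r_{j,n}$ be the operator $y\mapsto y\otimes\theta^{-n}\chi_j^{(n)}$ on
the new Fock space. Its norm is at most $\theta^{-n/2}\|\chi_j\|$, with
$\|\chi_j\|$ computed in the old space. So $E_j=\sum_nr_{j,n}^*$ is bounded.
By (3.1),
\[
E_j\Psi(w)=\sum_{w=w'w''}\hat\chi_j(w'')\,\Psi(w')=\Psi(\partial_jw).
\]
By Proposition 3.4, for small $\ee$ the distribution $\nu_\ee$ is a factor
of $\rho^{\boxplus\kappa/\theta}=\lambda_{0,0,\kappa\Pi'}$. This is in turn
a factor of $\lambda_{m,C,\Pi}$.

\itm{6.3 Remark} {\em (review of the case $k=1$).}
We use two results of \cite[Theorems 2.13 and 2.14]{CG11}. Every probability
measure $\gamma$ on $\bR$ other than a point mass has a
$\boxplus$-indecomposable factor, and measures carried by exactly two points
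are indecomposable.

If $\gamma=\gamma_1\boxplus\gamma_2$ has compact support, then so do the
$\gamma_i$. Indeed, in terms of reciprocal Cauchy transforms and
subordination functions, $F_\gamma=F_{\gamma_i}\circ\omega_i$ and
$\omega_1+\omega_2=z+F_\gamma$ \cite[Theorem 2.1]{CG11}. By the second
identity, the Nevanlinna measure of $\omega_i$ has compact support. So
$\omega_i$ is invertible near $\infty$, and by the first identity
$1/F_{\gamma_i}$ is analytic there.

For $0\neq v\in\bR^k$, let $\gamma^v\in\Dtr(k)$ be the distribution of
$(v_1x,\ldots,v_kx)$, where $x$ has distribution $\gamma$. The map
$\gamma\mapsto\gamma^v$ respects $\boxplus$. Since variances add, every
tracial factor of $\gamma^v$ is a translate of some $\gamma_1^v$. So
$\gamma^v$ is indecomposable when $\gamma$ is, and $\gamma^v$ has an
indecomposable tracial factor unless $\gamma$ is a point mass.

\itm{6.4 Remark} {\em (proofs of Theorem 1, Theorem 3.2 and Theorem 4).}

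(a) In Theorem 1, the implication (3)$\Rightarrow$(2) and the list of
factors follow from case (b) of Theorem 2. (If $\Pi=0$, all tracial factors
have variance zero and are point masses.) The implication
(2)$\Rightarrow$(1) is clear.

Suppose that (3) fails. If $C\neq0$, or if $\Pi$ charges a line through the
origin, then (1.1) shows that $\lambda$ has a factor $\gamma^v$ where
$\gamma$ is not a point mass. Otherwise $\Pi(\bR^2)>1$ and Theorem 1'
applies. It gives a factor $\gamma^v$ where $\gamma$ is carried by two
points. In both cases Remark 6.3 shows that (1) fails.

(b) In part $2^o$ of Theorem 3, the kernel
$\min(s,t)-\min(s,1)\min(t,1)$ is positive semidefinite. So $(X_t)$ has the
factor $(\min(t,1)\,x)_{t\geq0}$, where $x$ is semicircular of variance $C$.
By Remark 6.3 we can write $x=y+y'$, with $y,y'$ bounded and free and with
the law of $y$ indecomposable. Take $Y_t=\min(t,1)\,y$. Its increments over
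$[0,\frac12]$ and $[\frac12,1]$ both equal $y/2$. So they are neither free
nor infinitely divisible.

(c) In Theorem 4, suppose first that the range of $C$ contains a real vector
$v\neq0$. Then $C\geq\ee vv^T$ for some $\ee>0$, so $\lambda$ has a factor
$\gamma^v$ with $\gamma$ semicircular. An indecomposable factor $\gamma_1$
of $\gamma$ is not semicircular. So $\gamma_1^v$ is a factor of $\lambda$
whose $R$-transform has terms of degree greater than $2$.

Suppose now that there is no such $v$. Then the range of $C$ meets its
complex conjugate only in $0$, so $\ker C+\overline{\ker C}=\bC^k$. Use the
Fock model with $m_j=0$, $T_j=0$, $\ip{\xi_j}{\xi_i}=C_{ij}$ and
$\cH=\mathrm{span}\{\xi_j\}$. Here $\cF_X=\cF$. Every $h\in\cH$ can be
written as $\sum\alpha_j\xi_j$ with $\sum\overline{\alpha_j}\,\xi_j=0$, and
then $\sum\alpha_jX_j=\ell(h)$.

Let $\mu$ be a factor of $\lambda$. The operator $B$ of Proposition 3.3
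commutes with all the operators $Q\ell(h)^*Q$. Their common kernel in
$\cF\ominus\bC\Omega$ is $\cH$. Hence $b_i=B\xi_i\in\cH$. Since
$\Psi(w)\in\cH^{\otimes|w|}$, formula (3.5) gives $R_\mu(iw)=0$ for
$|w|\geq2$. This completes the proof of Theorem 4.

\end{document}
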